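# ON VANISHING SUMS IN FINITE MATRIX GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group of complex matrices. For which $n$ can $n$ elements of $G$, not necessarily distinct, have sum zero? We show that $n$ must be a sum of primes dividing $|G|$. For $1\times1$ matrices this is the theorem of Lam and Leung on roots of unity. The result holds in every ring of characteristic zero, and it has an extension to congruences between integer matrices.

## 1. Introduction

Let $G$ be a finite group of invertible complex matrices. Call a relation $g_1+\cdots+g_n=0$, with all $g_i\in G$, a vanishing sum of *weight* $n$. *Which weights are compatible with a given order of $G$?* For example, if $|G|=3^a5^b$, we shall see that the weights $4$ and $7$ never occur, whatever the size of the matrices. On the other hand, a group of order $120$ contains four $2\times2$ matrices with sum zero, each satisfying $X^{15}=1$. So the orders of the individual terms do not decide the matter.

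Write $\mathbb N=\{0,1,2,\dots\}$. If $p_1,\dots,p_r$ are the prime divisors of $m$, put
$$W(m)=\mathbb Np_1+\cdots+\mathbb Np_r,$$
with $W(1)=\{0\}$. Lam and Leung [LL1] proved that $W(m)$ is the set of weights of vanishing sums of complex $m$th roots of unity. We show that their restriction on the weight needs neither commutativity nor a field.

**Main Theorem.** *Let $R$ be a ring of characteristic $0$, and let $G$ be a finite subgroup of order $m$ of its unit group. If $g_1+\cdots+g_n=0$ with all $g_i\in G$, then $n\in W(m)$.*

No smaller set will do, as scalar matrices show. When $R$ is a division ring, every element of $W(m)$ is a weight for the given group $G$.

We shall in fact prove the stronger Congruence Theorem (5.3): *if $n$ elements of a subgroup of order $m$ of $\mathrm{GL}_d(\mathbb Z)$ have sum $\equiv0\pmod N$, then $n\in\mathbb NN+W(m)$.* The Main Theorem comes from the case $N=0$.

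Our method is to find a linear functional on matrices that sends each $g_i$ to a root of unity. This turns a matrix relation into a scalar relation of the same weight. For an irreducible group of odd order, one functional works on the whole group. This is the Coefficient Theorem (4.4), which also determines exactly which roots of unity are needed. For groups of even order such a functional need not exist. There we reduce modulo $2$, pass to another representation, and choose a functional adapted to the given terms.

In §2 we treat scalar congruences. The traces from which the functionals are built are studied in §3, and the functionals are constructed in §4. The Congruence Theorem and the Main Theorem are proved in §5. In §6 we compute some weight sets and disprove two natural strengthenings, and §7 gives an application to the Pompeiu problem. We use the Feit–Thompson theorem [FT] and Thompson's list of minimal simple groups [Th], but only in order to reduce to solvable groups.

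The theorem of Lam and Leung has been extended in several directions. Coppersmith and Steinberger [CS] proved it for cyclotomic arrays with arbitrary side lengths, and Sivek [Si] found the weights of vanishing sums of distinct roots of unity. Sums that vanish at several orders at once are studied in [KLMS], and minimal sums of small weight are classified in [CDK]. Lam and Leung treated finite fields in [LL2], where the direct analogue fails. All of this work is commutative, and we know of no earlier version of the theorem for arbitrary finite groups. Our §2 adapts the argument of [LL1: §4]. The material in §3 comes from the classical theory of Weil representations and solvable linear groups, and is credited there.

We end with some notation. The group of complex $m$th roots of unity is $\mu_m=\langle\zeta_m\rangle$, and $\mu_{m^\infty}=\bigcup_i\mu_{m^i}$. The ring of all algebraic integers is $\mathbb A$. The sum of the coefficients of $x\in\mathbb ZG$ is $\varepsilon(x)$, and $\mathbb NG$ is the set of $x$ with non-negative coefficients. Functions on $G$ are extended linearly to $\mathbb CG$. Scalars are identified with scalar matrices. Representations are complex unless we say otherwise.

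## 2. Congruences among Roots of Unity

Since we shall reduce modulo primes, we need the scalar theorem for congruences as well as for equations. We use the following standard fact. If $c\mid c'$, and $c,c'$ have the same prime divisors, then
$$\{\zeta_{c'}^{\,j}:0\le j<c'/c\}\tag{2.1}$$
is both a transversal for $\mu_c$ in $\mu_{c'}$ and a basis of $\mathbb Z[\zeta_{c'}]$ over $\mathbb Z[\zeta_c]$.

**Theorem 2.2.** *Let $N\ge1$ be prime to $m$. If a sum of $n$ elements of $\mu_m$ lies in $N\mathbb Z[\zeta_m]$, then $n\in\mathbb NN+W(m)$.*

For $m$ a prime power, compare [LL2: Theorem 2.6].

Let $p_1<\cdots<p_r$ be the prime divisors of $m$. For $0\le s\le r$, put $m_s=p_1\cdots p_s$ and $C_s=\mu_{m_s}$. Let $\varphi$ be the evaluation map from the group ring $\mathbb ZC_s$ to $\mathbb Z[\zeta_{m_s}]$, and let $I_s$ be the inverse image of $N\mathbb Z[\zeta_{m_s}]$. Thus $I_0=N\mathbb Z$.

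For $s\ge1$, fix $g\in C_s$ of order $p_s$. Every $z\in\mathbb ZC_s$ is uniquely $\sum_{j=0}^{p_s-1}z_jg^j$, with *slices* $z_j\in\mathbb ZC_{s-1}$. For each $j$ we have $\varphi(z)=\sum_{k\ne j}\varphi(z_k-z_j)\varphi(g)^k$. The powers $\varphi(g)^k$ with $k\neq j$ form a basis of $\mathbb Z[\zeta_{m_s}]$ over $\mathbb Z[\zeta_{m_{s-1}}]$. Hence
$$z\in I_s\ \Longrightarrow\ z_k-z_j\in I_{s-1}\quad\text{for all }j,k.\tag{2.3}$$

When $r\ge2$, write $z=z^+-z^-$, where $z^\pm\in\mathbb NC_s$ have disjoint supports, and put
$$\|z\|=\varepsilon(z^+)+(p_2-1)\varepsilon(z^-),\qquad T=\min\{p_1(p_2-1),\ (p_1-1)N\}.$$
Then $\|z+z'\|\le\|z\|+\|z'\|$ and $\|-z\|\le(p_2-1)\|z\|$. The next lemma is a congruence version of [LL1: Corollary 4.7].

**Lemma 2.4.** *Let $r\ge2$ and $1\le s\le r$. If $z\in I_s$ has a negative coefficient, then $\|z\|\ge T$.*

**Proof.** We induct on $s$. Let $s=1$, and let $-a$ be a negative coefficient. By (2.3), all coefficients are congruent modulo $N$. Each of the others is therefore either negative or at least $N-a$, and so
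$$\|z\|\ge a(p_2-1)+(p_1-1)\min\{p_2-1,\ N-a\}.$$
The right side is at least $p_1(p_2-1)$ if the minimum is $p_2-1$, and at least $(p_1-1)N$ otherwise.

Let $s\ge2$, and suppose that the slice $z_k$ has a negative coefficient at $h\in C_{s-1}$. Choose $j\ne k$ with $\|z_j\|$ least. If $z_j$ is also negative at $h$, then every slice $z_i$ has $\|z_i\|\ge p_2-1$, and $\|z\|\ge p_s(p_2-1)\ge T$. Otherwise $z_k-z_j\in I_{s-1}$ is negative at $h$, and the inductive hypothesis gives
$$\|z\|\ge\|z_k\|+(p_2-1)\|z_j\|\ge\|z_k-z_j\|\ge T.\qquad\square$$

**Proof of (2.2).** Split the sum along the cosets of $\mu_{m_r}$ in $\mu_m$. By (2.1), each part is a root of unity times a sum of elements of $\mu_{m_r}$ that lies in $N\mathbb Z[\zeta_{m_r}]$. So it is enough to show, by induction on $s$, that
$$x\in\mathbb NC_s\cap I_s\ \Longrightarrow\ \varepsilon(x)\in\mathbb NN+W(m).$$
This is clear for $s=0$. For $s\geq1$, choose a slice $x_j$ with $\varepsilon(x_j)$ least. If every $x_k-x_j$ lies in $\mathbb NC_{s-1}$, we conclude by (2.3) and induction, since
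$$\varepsilon(x)=p_s\,\varepsilon(x_j)+\sum_k\varepsilon(x_k-x_j).$$
This always happens when $s=1$. Otherwise $s\ge2$ and some $x_k-x_j$ has a negative coefficient. Then (2.4) gives
$$\varepsilon(x)\ge\varepsilon(x_k)+(p_2-1)\varepsilon(x_j)\ge\|x_k-x_j\|\ge T.$$
By Sylvester's theorem, if $a,b$ are coprime positive integers, then $\mathbb Na+\mathbb Nb$ contains all integers $\ge(a-1)(b-1)$. Hence $\varepsilon(x)$ lies in $\mathbb Np_1+\mathbb Np_2$ or in $\mathbb Np_1+\mathbb NN$. $\square$

**Corollary 2.5.** *Let $\ell$ be any prime. If a sum of $n$ elements of $\mu_m$ lies in every maximal ideal of $\mathbb A$ containing $\ell$, then $n\in W(\ell m)$.*

**Proof.** Let $m'$ be the largest divisor of $m$ prime to $\ell$. Roots of unity of $\ell$-power order are congruent to $1$ modulo each of these ideals, so we may replace every term by its component in $\mu_{m'}$. The new sum lies in all primes of $\mathbb Z[\zeta_{m'}]$ above $\ell$. As $\ell$ is unramified in this ring, the sum is divisible by $\ell$. Now apply (2.2) with $N=\ell$. $\square$

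## 3. Results on Extraspecial Groups

Let $q$ be an odd prime. Let $E\subseteq\mathrm{GL}(U)$ be an irreducible extraspecial group of order $q^{1+2k}$ and exponent $q$, where $k\geq1$. Then $\dim U=q^k$, and the center of $E$ is $\mu_q$. Commutators make $M=E/\mu_q$ a symplectic space over $\mathbb F_q$, and any transversal for $\mu_q$ in $E$ is a basis of $\mathrm{End}(U)$. If $a\in\mathrm{GL}(U)$ normalizes $E$, we write $\bar a$ for the element of $\mathrm{Sp}(M)$ that it induces.

The first two lemmas are standard facts about the Weil representation; see [Ho] and [Is]. We include proofs to fix the normalization.

**Lemma 3.1.** *There is a finite group $\Gamma\subseteq\mathrm{GL}(U)$, containing $E$ as a normal subgroup, such that:*

(1) *$\Gamma$ lies in the $\mathbb Q$-span of $E$, and its group of scalars is $\mu_q$;*

(2) *the map $a\mapsto\bar a$ takes $\Gamma$ onto $\mathrm{Sp}(M)$, with kernel $E$;*

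(3) *every automorphism of $E$ that is trivial on $\mu_q$ is conjugation by an element of $\Gamma$.*

**Proof.** Write $\zeta=\zeta_q$. For noncentral $e\in E$, let $\Pi_j=q^{-1}\sum_{i=0}^{q-1}\zeta^{-ij}e^i$ be the projection onto its $\zeta^j$-eigenspace. Put $t_e=\sum_{j=0}^{q-1}\zeta^{j^2}\Pi_j$. This element has order $q$ and lies in the $\mathbb Q$-span of $E$. If $y\in E$ and $ey=\zeta^sye$, then $y$ carries the $\zeta^j$-eigenspace to the $\zeta^{j+s}$-eigenspace, whence
$$t_eyt_e^{-1}=\zeta^{s^2}ye^{2s}.$$
So $t_e$ normalizes $E$, and its powers induce all symplectic transvections in the direction of $e$.

Let $\Gamma$ be generated by $E$ and all the $t_e$. It lies in the $\mathbb Q$-span of $E$, so its traces lie in $\mathbb Q(\zeta)$. Its determinants lie in $\mu_q$. A scalar in $\Gamma$ is therefore a root of unity of $q$-power order in $\mathbb Q(\zeta)$, which proves (1).

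Transvections generate $\mathrm{Sp}(M)$. An automorphism of $E$ that is trivial on both $\mu_q$ and $M$ is given by a homomorphism $M\to\mu_q$, and is inner because the commutator form is nondegenerate. These facts and Schur's lemma give (2) and (3), and (2) shows that $\Gamma$ is finite. $\square$

**Lemma 3.2.** *If $a\in\Gamma$ and $\bar a$ fixes no nonzero vector of $M$, then $\operatorname{tr}a\in\pm\mu_q$.*

**Proof.** Conjugation by $a$ has trace $|\operatorname{tr}a|^2$ on $\mathrm{End}(U)$. It permutes the lines spanned by the elements of $E$ and fixes only the line of scalars, so this trace is $1$. Thus $\operatorname{tr}a$ is an element of $\mathbb Z[\zeta_q]$ of absolute value $1$. Since $\mathbb Q(\zeta_q)$ is abelian over $\mathbb Q$, its conjugates also have absolute value $1$. By Kronecker's theorem it is a root of unity. $\square$

The next result supplies our functionals. Part (1) is a form of the known fact that the even and odd Weil characters differ by $1$ on elements of odd order (compare [Is]). The operator in (1) is the parity operator used to define discrete Wigner functions [Gr].

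**Proposition 3.3.** (1) *There is $P\in\pm\Gamma$ such that $\operatorname{tr}(Pa)\in\mu_q$ for every $a\in\Gamma$ of odd order.*

(2) *Given any $a_1,\dots,a_n\in\Gamma$ with $n\le q-2$, there is $P\in\Gamma$ such that $\operatorname{tr}(Pa_i)\in\pm\mu_q$ for all $i$.*

**Proof.** (1) The inverse image of $\{\pm1\}\subseteq\mathrm{Sp}(M)$ in $\Gamma$ has order $2|E|$. Its nontrivial $2$-elements are involutions that map to $-1$, and they are conjugate by Sylow's theorem. By (3.2), their common trace is $\eta=\pm1$. Fix one of them, say $w$, and put $P=\eta w$.

Let $a$ have odd order. Write $wa=w'h$, where $w'$ is a $2$-element, $h$ has odd order, and the two commute. The $2$-part of $-\bar a$ is $-1$, so $w'$ is one of the involutions above. Define
$$\theta(y)=\eta\operatorname{tr}(w'y)\qquad(y\in\langle h\rangle).$$
Up to sign, $\theta$ is the difference of the characters of $\langle h\rangle$ on the two eigenspaces of $w'$. So it is a virtual character, and $\theta(1)=1$.

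Since $\bar y$ has odd order, $-\bar y$ fixes no nonzero vector. Hence $|\theta(y)|=1$ for all $y$, by (3.2). A virtual character of norm $1$ and degree $1$ is a linear character. Therefore $\operatorname{tr}(Pa)=\theta(h)$ is a root of unity of odd order in $\mathbb Q(\zeta_q)$, as required.

(2) The group $\mathrm{Sp}(M)$ is transitive on $M\setminus\{0\}$, so its elements fix on average one nonzero vector. An element that fixes one such vector fixes at least $q-1$. Thus, for each $i$, the proportion of $P\in\Gamma$ for which $\overline{Pa_i}$ fixes a nonzero vector is at most $1/(q-1)$. As $n<q-1$, some $P$ avoids all $n$ of these sets. Apply (3.2). $\square$

Finally we record the classical structure theory of solvable linear groups (see [MW]), with the control of orders and traces that we need.

**Lemma 3.4.** *Let $G\subseteq\mathrm{GL}(V)$ be finite, solvable and irreducible, with $\dim V$ odd and greater than $1$. Suppose that every abelian normal subgroup of $G$ is scalar. Then there are an odd prime $q$ with $\mu_q\subseteq G$, a factorization $V=U\otimes V'$, groups $E\subseteq\Gamma\subseteq\mathrm{GL}(U)$ as above, and a finite solvable irreducible group $G'\subseteq\mathrm{GL}(V')$, such that:*

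(1) *$|G'|$ divides $q|G|$, and the traces of $G'$ lie in the field generated by the traces of $G$;*

(2) *each $g\in G$ can be written as $a_g\otimes b_g$, where $b_g\in G'$, and $a_g\in\Gamma$ has order dividing $q|G|$.*

**Proof.** Let $Z$ be the group of scalars in $G$, and let $F/Z$ be a minimal normal subgroup of $G/Z$. It is an elementary abelian $q$-group for some prime $q$. The center of $F$ is abelian and normal in $G$, so it equals $Z$. Hence commutators define a nondegenerate alternating pairing on $F/Z$ with values in $\mu_q$. In particular $\mu_q\subseteq Z$ and $|F/Z|=q^{2k}$ with $k\ge1$.

The members of a transversal for $Z$ in $F$ are eigenvectors for conjugation by $F$, with distinct characters. So the $\mathbb C$-span of $F$ is a semisimple algebra of dimension $q^{2k}$ with center $\mathbb C$. We may therefore write $V=U\otimes V'$, with $\dim U=q^k$, so that this span is $\mathrm{End}(U)\otimes1$. As $\dim V$ is odd, $q$ is odd.

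For $y,z\in F$ we now have $(yz)^q=y^qz^q[z,y]^{q(q-1)/2}=y^qz^q$. The kernel $E$ of the homomorphism $y\mapsto y^q$ from $F$ to $Z$ is normal in $G$. It has order at least $q^{2k}$ and meets $Z$ in $\mu_q$. Hence $EZ\neq Z$, and $EZ=F$ by minimality. Thus $E$ is extraspecial of exponent $q$ and irreducible on $U$. Let $\Gamma$ be as in (3.1).

For $g\in G$, choose $a_g\in\Gamma$ inducing the same automorphism of $E$ as $g$. Then $(a_g^{-1}\otimes1)g$ centralizes $\mathrm{End}(U)\otimes1$, so it equals $1\otimes b_g$ for some $b_g$. Consequently the group
$$\widetilde G=\{(a,b)\in\Gamma\times\mathrm{GL}(V'):a\otimes b\in G\}$$
maps onto $G$, with kernel $\{(z,z^{-1}):z\in\mu_q\}$. It is solvable of order $q|G|$. Let $G'$ be its second projection, which is irreducible because $G$ is.

Only the statement about traces remains. If $(a,b)\in\widetilde G$, then $1\otimes b=(a^{-1}\otimes1)(a\otimes b)$ lies in the $\mathbb Q$-span of $G$, by (3.1)(1). Its trace is $q^k\operatorname{tr}b$. $\square$

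## 4. The Coefficient Theorem

A *coefficient* of a representation $\rho:G\to\mathrm{GL}(V)$ is a function $f(g)=\lambda(\rho(g))$, where $\lambda$ is any linear functional on $\mathrm{End}(V)$. Suppose that $\rho$ is irreducible with character $\chi$. By the orthogonality relations, a function $f$ on $G$ is a coefficient of $\rho$ if and only if
$$f(y)=\frac{\chi(1)}{|G|}\sum_{g\in G}f(g)\chi(g^{-1}y)\qquad\text{for all }y\in G.\tag{4.1}$$

We shall build coefficients in two ways. First, suppose that $V=\bigoplus_t tV_1$ is induced from an $H$-module $V_1$, where $t$ runs over a left transversal for $H$ in $G$. Write $g=t_gh_g$ accordingly. If $f_1(h)=\lambda_1(h|_{V_1})$ is a coefficient of $V_1$, then
$$f(g)=f_1(h_g)\tag{4.2}$$
is a coefficient of $V$. Indeed $f(g)=\sum_t\lambda_1(\mathrm{pr}\circ t^{-1}g|_{V_1})$, where $\mathrm{pr}$ is the projection onto $V_1$. Second, in the situation of (3.4), let $P\in\mathrm{End}(U)$ and let $f'$ be a coefficient of $V'$. Taking the tensor product of two functionals shows that
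$$f(g)=\operatorname{tr}(Pa_g)\,f'(b_g)\tag{4.3}$$
is a coefficient of $V$.

One of these constructions applies to every finite solvable irreducible group $G\subseteq \mathrm{GL}(V)$ of odd degree greater than $1$. For if (3.4) does not apply, then $G$ has a nonscalar abelian normal subgroup $A$. By Clifford's theorem, $G$ permutes the simultaneous eigenspaces of $A$ transitively. Each eigenspace $V_1\ne V$ is irreducible under its stabilizer $H$, and it induces $V$.

**Coefficient Theorem 4.4.** *Let $\rho$ be an irreducible representation of a group $G$ of odd order, with character $\chi$, and let $c$ be an odd positive integer. Then $\rho$ has a coefficient with all its values in $\mu_c$ if and only if $\chi$ takes its values in $\mathbb Q(\zeta_c)$. In particular, such a coefficient exists for $c=|G|$.*

**Proof.** Suppose that $f$ is such a coefficient. Then $f$ is also a coefficient of each Galois conjugate of $\rho$ over $\mathbb Q(\zeta_c)$. Inequivalent irreducible representations share no nonzero coefficient, so $\chi$ takes its values in $\mathbb Q(\zeta_c)$.

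For the converse, consider the field generated by all roots of unity of odd order. Let $\tau$ be the automorphism of this field that fixes $\mu_{c^\infty}$ pointwise and inverts the roots of unity of odd order prime to $c$. Then $\tau^2=1$, and a root of unity of odd order is fixed by $\tau$ only if it lies in $\mu_{c^\infty}$. We claim:

*If $G$ has odd order and $\chi$ is fixed by $\tau$, then $\rho$ has a coefficient with values in $\mu_{c^\infty}$.*

We induct on $\dim V$, and may replace $G$ by $\rho(G)$. The group $G$ is solvable by [FT], and $\dim V$ is odd since it divides $|G|$. If $\dim V=1$, take $f=\chi$. Otherwise there are two cases.

*Case 1. $G$ has a nonscalar abelian normal subgroup $A$.* The linear characters of $A$ occurring in $V$ form one $G$-orbit, so their number is odd. They are permuted by $\tau$, and hence one of them, say $\nu$, is fixed. Let $V_1$ be its eigenspace and $H$ the stabilizer of $V_1$. The character of $H$ on $V_1$ is
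$$h\mapsto|A|^{-1}\sum_{y\in A}\nu(y)^{-1}\chi(hy),$$
which is fixed by $\tau$. Apply the inductive hypothesis to $V_1$, and then (4.2).

*Case 2. Every abelian normal subgroup of $G$ is scalar.* Apply (3.4). The scalar $\zeta_q\in G$ has trace $\zeta_q\dim V$. So $\tau$ fixes $\zeta_q$, and $q\mid c$. The group $G'$ has odd order and its traces are fixed by $\tau$, so it has a coefficient $f'$ with values in $\mu_{c^\infty}$. All the $a_g$ have odd order. Taking $P$ from (3.3)(1), we see that (4.3) has values in $\mu_{c^\infty}$. This proves the claim.

Now let $\chi$ take its values in $\mathbb Q(\zeta_c)$. The claim gives a coefficient $f$ with values in $\mu_{c'}$, where $c'=c^i$ for some $i\geq1$. Let $\Theta:\mathbb Q(\zeta_{c'})\to\mathbb Q(\zeta_c)$ be the $\mathbb Q(\zeta_c)$-linear map sending each member of the basis (2.1) to $1$. It carries $\mu_{c'}$ into $\mu_c$. Since $f$ satisfies (4.1), so does $\Theta\circ f$, and this is the desired coefficient. $\square$

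**Example 4.5.** A group of even order may have no coefficient of constant absolute value $1$. Regard the quaternions $\mathbb H$ as $2\times2$ complex matrices, and take the group of $24$ units
$$\pm1,\ \pm i,\ \pm j,\ \pm k,\ \tfrac12(\pm1\pm i\pm j\pm k).$$
The only real quadratic form on $\mathbb H$ equal to $1$ at all these points is the usual norm. It cannot be $|\lambda|^2$, since a real-linear map $\lambda:\mathbb H\to\mathbb C$ has nonzero kernel.

For even order we use the following substitute, in which only a few values are prescribed.

**Proposition 4.6.** *Let $e$ be an even positive integer, and let $G$ be a finite solvable group such that every prime dividing $|G|$ divides $e$. Let $\rho$ be induced from an irreducible representation of odd degree of a subgroup of $G$. Let $g_1,\dots,g_n\in G$, where $n\le q-2$ for every odd prime $q\mid e$. Then $\rho$ has a coefficient $f$ with $f(G)\subseteq\mathbb A$ and $f(g_1),\dots,f(g_n)\in\mu_{e^\infty}$.*

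**Proof.** By (4.2), applied with the elements $h_{g_i}$, the conclusion passes from a representation to any representation induced from it. So we may assume that $G\subseteq\mathrm{GL}(V)$ is irreducible of odd degree, and we induct on this degree. In degree $1$, take $f=\rho$. If $G$ has a nonscalar abelian normal subgroup, then $V$ is induced from an irreducible module of smaller odd dimension, and we are done.

Otherwise apply (3.4). The prime $q$ divides $e$, so $n\le q-2$. Choose $P\in\Gamma$ by (3.3)(2) for the elements $a_{g_i}$. Choose $f'$ by induction for $G'$ and the elements $b_{g_i}$. Since $\Gamma$ is finite, $\operatorname{tr}(Pa_g)\in\mathbb A$ for every $g\in G$. Since $\pm\mu_q\subseteq\mu_{e^\infty}$, the coefficient (4.3) has both required properties. $\square$

## 5. The Main Theorem

To handle congruences we need some modular representation theory. Let $\ell$ be a prime. For a character $\xi$, write $\xi^0$ for its restriction to the elements of order prime to $\ell$. Brauer characters are defined relative to a maximal ideal $\mathfrak p$ of $\mathbb A$ containing $\ell$. For solvable groups we quote two theorems from [Na: Chapter 10].

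* (Fong–Swan) Every irreducible Brauer character equals $\xi^0$ for some ordinary irreducible character $\xi$.
* (Huppert) Every irreducible Brauer character is induced from an irreducible Brauer character, of degree prime to $\ell$, of a subgroup.

By the first theorem, the Brauer characters of a solvable group are exactly the functions $\xi^0$ with $\xi$ an ordinary character. The irreducible ones are those that are not sums of two such functions. In particular, they do not depend on $\mathfrak p$.

**Lemma 5.1.** *Let $G\subseteq\mathrm{GL}_d(\mathbb Z)$ be finite and solvable, with $d\geq1$, and let $x\in\mathbb ZG$ act as zero on $(\mathbb Z/\ell\mathbb Z)^d$. Then $G$ has an irreducible representation $\rho$ such that:*

(1) *$\rho$ is induced from an irreducible representation, of degree prime to $\ell$, of a subgroup;*

(2) *if $f$ is a coefficient of $\rho$ with $f(G)\subseteq\mathbb A$, then $f(x)$ lies in every maximal ideal $\mathfrak p$ of $\mathbb A$ containing $\ell$.*

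**Proof.** Let $\xi$ be the character of $G$ on $\mathbb C^d$, and let $\beta$ be an irreducible Brauer constituent of $\xi^0$. By the two quoted theorems, $\beta=(\psi^0)^G=(\psi^G)^0$, where $\psi$ is an irreducible character of a subgroup and $\ell\nmid\psi(1)$. Let $\rho$ afford $\psi^G$. It is irreducible because $\beta$ is.

Now take any $\mathfrak p$, and let $\mathcal O$ be the localization of $\mathbb A$ at $\mathfrak p$. Its residue field $K$ is algebraically closed. We may realize $\rho$ by matrices over $\mathcal O$ [Na: Chapter 2], say of size $t$. The reduction of $\rho$ has Brauer character $\beta$. It is therefore irreducible and is a composition factor of $K^d$. Hence $\rho(x)\in\mathfrak p\,\mathrm M_t(\mathcal O)$.

By Burnside's theorem, there are $h_1,\dots,h_{t^2}\in G$ whose images form a basis of $\mathrm M_t(K)$. As $\mathcal O$ is local, the $\rho(h_j)$ form an $\mathcal O$-basis of $\mathrm M_t(\mathcal O)$. So $\rho(x)=\sum c_j\rho(h_j)$ with all $c_j\in\mathfrak p\mathcal O$, and
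$$f(x)=\sum c_jf(h_j)\in\mathfrak p\mathcal O\cap\mathbb A=\mathfrak p.\qquad\square$$

We treat the modulus $2$ first.

**Proposition 5.2.** *Let $G\subseteq\mathrm{GL}_d(\mathbb Z)$ have finite order $m$, with $d\geq1$. If $g_1+\cdots+g_n\equiv0\pmod2$ with all $g_i\in G$, then $n\in W(2m)$.*

**Proof.** Suppose first that $G$ is solvable. If $n\notin W(2m)$, then $n$ is odd, and $n\le q-2$ for every odd prime $q\mid m$. Let $x=\sum g_i\in\mathbb NG$, and take $\rho$ from (5.1) with $\ell=2$. Then (4.6) applies with $e=2m$ and gives a coefficient $f$. The number $f(x)$ is a sum of $n$ elements of $\mu_{e^\infty}$, and it lies in every maximal ideal of $\mathbb A$ containing $2$. By (2.5), $n\in W(2m)$, a contradiction.

Suppose next that $G$ is not solvable. Then it has a minimal simple group as a section. By [Th], every minimal simple group is a group $\mathrm{PSL}_2$ over a finite field, a Suzuki group, or $\mathrm{PSL}_3(3)$. Hence $m$ is divisible by $3$ or $5$, and $W(2m)$ contains $\mathbb N\setminus\{1,3\}$.

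Clearly $n\ne1$. If $n=3$, put $h=g_1^{-1}g_2$ and $h'=g_1^{-1}g_3$. Then $1+h+h'\equiv0\pmod2$, so $H=\langle h,h'\rangle$ has abelian image in $\mathrm{GL}_d(\mathbb Z/2\mathbb Z)$. By Minkowski's lemma, the kernel of reduction modulo $2$ on a finite group of integer matrices is a $2$-group. Thus $H$ is solvable, and the first paragraph gives $3\in W(2|H|)\subseteq W(2m)$. $\square$

**Congruence Theorem 5.3.** *Let $G\subseteq\mathrm{GL}_d(\mathbb Z)$ have finite order $m$, with $d\ge1$, and let $N\in\mathbb N$. If $g_1+\cdots+g_n\equiv0\pmod N$ with all $g_i\in G$, then*
$$n\in\mathbb NN+W(m).$$

**Proof.** The case $m=1$ is trivial, so let $m>1$. Put $x=\sum g_i\in\mathbb NG$, and let $X$ be the corresponding matrix.

*Case 1. $m$ is odd and prime to $N$.* Here $N\geq1$. Let $\rho$ be an irreducible constituent of $\mathbb C^d$, with character $\chi$. By (4.4), it has a coefficient $f$ with values in $\mu_m$. For $g\in G$, the matrix $g^{-1}X/N$ is integral, so its eigenvalues lie in $\mathbb A$. Hence $\chi(g^{-1}x)\in N\mathbb A$, and (4.1) gives $mf(x)\in N\mathbb A$. As $m$ is prime to $N$, it follows that $f(x)\in N\mathbb Z[\zeta_m]$. Apply (2.2).

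*Case 2. $m$ is odd, and some prime $\ell$ divides both $m$ and $N$.* The group $G$ is solvable by [FT]. Take $\rho$ from (5.1), and a coefficient $f$ of $\rho$ with values in $\mu_m$ from (4.4). Applying (2.5) to $f(x)$, we get $n\in W(\ell m)=W(m)$.

*Case 3. $m$ and $N$ are even.* By (5.2), $n\in W(2m)=W(m)$.

*Case 4. $m$ is even and $N$ is odd.* If $n\ge N$, then $n\in2\mathbb N+\mathbb NN$. Suppose $n<N$, and give $\mathbb R^d$ a $G$-invariant inner product. For $g\in G$, the integer matrix $g^{-1}X/N$ has operator norm less than $1$. Its powers tend to zero, so it is nilpotent and has trace $0$. Therefore
$$\operatorname{tr}(X^*X)=\sum_i\operatorname{tr}(g_i^{-1}X)=0,$$
where $X^*$ is the adjoint. Thus $X=0$, and (5.2) gives $n\in W(m)$. $\square$

For all $m$ and $N$ the conclusion is best possible: every element of $\mathbb NN+W(m)$ occurs for $\mu_m$ acting on $\mathbb Z[\zeta_m]$.

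**Proof of the Main Theorem.** Let $L$ be the additive subgroup of $R$ generated by $G$, taken modulo its torsion. Since $1$ has infinite additive order, $L\cong\mathbb Z^d$ with $d\ge1$. Left multiplication maps $G$ onto a subgroup of $\mathrm{GL}(L)$ whose order divides $m$, and $g_1+\cdots+g_n$ acts as zero. Apply (5.3) with $N=0$. $\square$

## 6. Weight Sets and Counterexamples

The Main Theorem gives an exact analogue of the Lam–Leung theorem in each dimension.

**Corollary 6.1.** *Fix $d,m\ge1$. A vanishing sum of weight $n$ exists in some subgroup of $\mathrm{GL}_d(\mathbb C)$ of exponent dividing $m$ if and only if $n\in W(m)$.*

**Proof.** Such a subgroup is finite by a theorem of Burnside, and the primes dividing its order divide $m$. So the Main Theorem applies. For the converse, use the scalar group $\mu_m$. $\square$

Write $W(G)$ for the set of weights of vanishing sums in an individual group $G$.

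**Corollary 6.2.** (1) *We have $W(G)=W(|G|)$ if $G$ is a finite multiplicative subgroup of a division ring of characteristic $0$, or a finite irreducible nilpotent subgroup of $\mathrm{GL}_d(\mathbb C)$.*

(2) *Let $G\subseteq\mathrm{GL}_d(\mathbb C)$ be irreducible of odd order, with traces in $\mathbb Q(\zeta_c)$ for an odd integer $c$. Then $W(G)\subseteq W(c)$, with equality if $\mu_c\subseteq G$.*

**Proof.** (1) For each prime $p$ dividing $|G|$, there is $g\in G$ of order $p$ with $g-1$ invertible. In the nilpotent case we take $g$ central, hence scalar. Then $1+g+\cdots+g^{p-1}=0$, so $W(|G|)\subseteq W(G)$. The Main Theorem gives the other inclusion.

(2) By (4.4), a vanishing sum in $G$ yields one of the same weight in $\mu_c$. $\square$

For instance, the irreducible subgroup of order $21$ in $\mathrm{GL}_3(\mathbb C)$ has traces in $\mathbb Q(\zeta_7)$ and contains $\mathrm{diag}(\zeta_7,\zeta_7^2,\zeta_7^4)$. Its weight set is therefore $7\mathbb N$.

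We do not determine $W(G)$ for every individual group. That problem contains the Hadamard conjecture. Indeed, for $k\geq2$ let $G$ consist of the matrices $\mathrm{diag}(v_iv_j)_{i<j}$ with $v\in\{\pm1\}^k$. Then $k\in W(G)$ exactly when a Hadamard matrix of order $k$ exists.

The next two examples show that the hypotheses of the Main Theorem cannot be weakened in the most obvious ways.

**Example 6.3.** *The order of the group cannot be replaced by the orders of the terms and of their quotients.* Let $\gamma=(1+\sqrt5)/2$. Let $u_1,\dots,u_4$ be the quaternions
$$\tfrac12(\pm i\pm\gamma^{-1}j\pm\gamma k)$$
with an even number of minus signs. They lie in the binary icosahedral group, of order $120$, and their sum is $0$. For $s\ne t$, the real part of $u_s^{-1}u_t$ is $-1/2$ or $(-1\pm\sqrt5)/4$, so this element has order $3$ or $5$. Put $g_s=u_1^{-1}u_s$. Then $g_1+\cdots+g_4=0$, and all $g_s$ and $g_s^{-1}g_t$ satisfy $X^{15}=1$. But $4\notin W(15)$.

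**Example 6.4.** *It is not enough that the sum be singular.* Let $h=\mathrm{diag}(\zeta_5,\zeta_5^2,\zeta_5^4,\zeta_5^3)$, and let $g$ be the cyclic shift of the four coordinates. They generate a group of order $20$, and
$$\det(1+h+g)=\prod_{j=1}^4(1+\zeta_5^j)-1=0.$$
But $3\notin W(20)$.

## 7. An Application to the Pompeiu Problem

The two-sided Pompeiu problem, studied for discrete groups by Linnell and Puls [LP], asks when a function on a group is determined by its sums over the translates $gSh$ of a finite set $S$. For finite groups, the Main Theorem gives a sufficient condition that depends only on cardinalities.

**Theorem 7.1.** *Let $S$ be a subset of a finite group $G$ with $|S|\notin W(|G|)$. Then $\sum_{s\in S}s$ generates $\mathbb QG$ as a two-sided ideal. Consequently, if $F:G\to\mathbb C$ satisfies $\sum_{s\in S}F(gsh)=0$ for all $g,h\in G$, then $F=0$.*

**Proof.** Let $J$ be the ideal generated by $\sum_{s\in S}s$. If $J\ne\mathbb QG$, then $\mathbb QG/J$ is a ring of characteristic $0$. The image of $G$ in it has order dividing $|G|$ and has a vanishing sum of weight $|S|$, contrary to the Main Theorem. For the last statement, the hypothesis says that $F$ vanishes on $J=\mathbb QG$. $\square$

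Translates on one side do not suffice. In (6.4), the element $1+h+g$ generates a proper left ideal of $\mathbb CG$. So some nonzero function has sum zero on every left translate of $\{1,h,g\}$.
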